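\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,bm,cite}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathbb{X}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\D}{\bm{D}}
\renewcommand{\d}{{\rm d}}
\newcommand{\e}{{\rm e}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newtheorem{stat}{Statement}[section]
\newtheorem{proposition}[stat]{Proposition}
\newtheorem{corollary}[stat]{Corollary}
\newtheorem{theorem}[stat]{Theorem}
\newtheorem{lemma}[stat]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[stat]{Assumption}
\newtheorem{remark}[stat]{Remark}
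\numberwithin{equation}{section}

\title[A sharp invariance principle for SPDEs]{A Sharp Invariance Principle for
Reaction-Diffusion Equations with Multiplicative White Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We couple the dissipative solutions of a stochastic reaction-diffusion equation on the circle with the parabolic Anderson model in such a way that their ratio tends to one, uniformly and almost surely. The hypotheses are that the Lyapunov exponent at zero is negative and that the coefficients satisfy a square-Dini condition there. We show that neither can be relaxed, and we find the optimal exponent in the rate of convergence. On the line, a coarser approximation yields Tracy--Widom fluctuations for nonlinear stochastic heat equations.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the long-time behavior of the equation
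\begin{equation}\label{SHE}
\left[\begin{aligned}
&\partial_t w=\partial_x^2w+f(w)+g(w)\dot W&&\text{on }(0,\infty)\times\T,\\
&\text{subject to }w(0)=w_0&&\text{on }\T.
\end{aligned}\right.
\end{equation}
Here $\T=\R/2\Z$, $\dot W$ is a space-time white noise, $w_0\ge0$, and solutions are mild solutions as in Walsh \cite{Walsh}. The functions $f$ and $g$ vanish at the origin, where they have right derivatives $\mu=f'(0+)$ and $\sigma=g'(0+)$. We say that $w$ \emph{dissipates} on the event
\[
\D=\Big\{\lim_{t\to\infty}\sup_{x\in\T}w(t,x)=0\Big\}.
\]
On $\D$ the solution eventually sees $f$ and $g$ only near zero. It is therefore natural to compare it with the \emph{parabolic Anderson model} (PAM),
\begin{equation}\label{PAM}
\left[\begin{aligned}
&\partial_t u=\partial_x^2u+\mu u+\sigma u\dot W_0&&\text{on }(0,\infty)\times\T,\\
&\text{subject to }u(0)=w_0&&\text{on }\T.
\end{aligned}\right.
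\end{equation}
Khoshnevisan, Kim, and Mueller \cite{KKM} put forward the invariance principle that, when $w$ dissipates, the white noise $\dot W_0$ can be chosen so that
\begin{equation}\label{IP}
\lim_{t\to\infty}\|\log w(t)-\log u(t)\|_{C(\T)}=0.
\end{equation}
They proved the following form of it. Suppose that $f$ and $g$ are Lipschitz, that $f(z)/z-\mu$ and $g(z)/z-\sigma$ are $O(|\log z|^{-\chi})$ near zero for some $\chi>2$, and that
\begin{equation}\label{old}
\sup_{z>0}|f(z)/z|<{\rm L}_g^2/64,\qquad\text{where }{\rm L}_g=\inf_{z>0}|g(z)/z|.
\end{equation}
Then for every $\varepsilon>0$ there are a time $S$, a number $\beta\in(0,1)$, and a PAM started from $w(S)$ at time $S$, such that the norm in \eqref{IP} is $O(t^{-\beta})$ with probability at least $1-\varepsilon$. We know of no stronger result.

We prove \eqref{IP} itself: a single coupling, started at time zero, succeeds almost surely on $\D$. In addition:
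\begin{enumerate}
\item The result covers the whole linearly stable range $\mu<\sigma^2/4+\sigma^4/48$. Condition \eqref{old} can be replaced by $\sup_{z>0}f(z)/z<{\rm L}_g^2/4+{\rm L}_g^4/48$ with ${\rm L}_g>0$, and this constant is the best possible.
\item The condition $\chi>2$ becomes an integral test that amounts to $\chi>1/2$. The principle can fail when $\chi=1/2$.
\item The error can be made $O(t^{-\beta})$ for every $\beta<(8\chi-1)/6$, and in general for no $\beta>(8\chi-1)/6$. We also find the optimal exponential rate for smoother $g$.
\end{enumerate}
The authors of \cite{KKM} also ask whether \eqref{SHE} can be related to \eqref{PAM} when $\T$ is replaced by $\R$, so that KPZ limit theorems carry over to the nonlinear equation. Theorem \ref{th:line} does this in the sense of finite-dimensional distributions.

Dissipation at high noise levels was established by Khoshnevisan, Kim, Mueller, and Shiu \cite{KKMS,Phase}. In the opposite direction, Blessing and Rosati \cite{BR} proved that a positive Lyapunov exponent makes zero unstable when the noise is smooth in space. F\"oldes and Stacy \cite{FS} gave general criteria for persistence, with an application to white noise on the torus. For the asymptotics of \eqref{PAM} we rely on Gu and Komorowski \cite{GK} and on \cite{BGK,Osc}.

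The proof in \cite{KKM} makes two solutions of PAM meet in each of infinitely many short time intervals. We proceed differently. We restart a linear equation from $w$ along a grid of times and interpolate linearly between consecutive solutions. The result is a PAM whose noise has been shifted by a square-integrable function, and we remove the shift with Goldstein's coupling theorem \cite{Goldstein}. Shifting the noise is the idea behind asymptotic and generalized couplings; see Hairer \cite{Hairer} and Kulik and Scheutzow \cite{KS1}. It has been used to compare equations with different noise coefficients in \cite{KS2,Han}. Other borrowed ideas are credited where they occur.

The paper is arranged as follows. The theorems are stated in \S\ref{sec:main}, and \S\ref{sec:cor} lists some consequences. The basic estimates are in \S\ref{sec:facts} and the coupling argument is in \S\ref{sec:coupling}. The four theorems are then proved, in order, in \S\S\ref{sec:Pf}--\ref{sec:line}.

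We end the Introduction with notation. We write $\|\phi\|=\sup_\T|\phi|$ and $\<\phi\>=\int_\T\phi$, and $\|\cdot\|_k$ is the norm of $L^k(\Omega)$. The set $C_+$ of strictly positive continuous functions on $\T$ is a separable metric space under
\[
\varrho(\phi,\psi)=\|\log\phi-\log\psi\|.
\]
The heat kernel of $\partial_x^2$ is $p_t$, and $P_t\phi=p_t*\phi$. The filtration is $\{\F_t\}$, and $w_0$ is $\F_0$-measurable. The constant $C$ may change from line to line.

\section{The Main Results}\label{sec:main}
\begin{assumption}\label{ass}
The profile $w_0:\T\to\R_+$ is independent of $\dot W$. Almost surely, it is bounded and $\<w_0\>>0$. The functions $f,g:\R_+\to\R$ vanish at zero, and:
\begin{enumerate}
\item $g$ is Lipschitz, $f$ is locally Lipschitz, and $\sup_{z>0}f(z)/z<\infty$;
\item $\mu=f'(0+)$ and $\sigma=g'(0+)$ exist, and $\sigma\ne0$.
\end{enumerate}
\end{assumption}

Under this assumption \eqref{SHE} has a unique global solution, which is continuous and strictly positive for $t>0$. For Lipschitz $f$ see \cite{Walsh,Mueller}. The general case follows by truncation and by comparison with a linear drift. Define
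\[
\sE_f(r)=\sup_{0<z\le r}\Big|\frac{f(z)}z-\mu\Big|,\qquad
\sE_g(r)=\sup_{0<z\le r}\Big|\frac{g(z)}z-\sigma\Big|,\qquad \sE=\sE_f+\sE_g,
\]
and
\[
\gamma(s)=\frac{s^2}4+\frac{s^4}{48},\qquad\lambda=\mu-\gamma(\sigma).
\]
The number $\lambda$ is the Lyapunov exponent of \eqref{PAM}. That is, for all $\mu$ and $\sigma$,
\begin{equation}\label{LLN}
\lim_{t\to\infty}\|t^{-1}\log u(t)-\lambda\|=0\qquad\text{a.s.}
\end{equation}
This comes from \cite{GK,BGK,Osc}; it is recorded in the present normalization in \cite[\S3]{KKM}. Our main result is the following.

\begin{theorem}\label{th:main}
Suppose that Assumption \ref{ass} holds, that $\lambda<0$, and that
\begin{equation}\label{Dini}
\int_0^1\frac{\sE(z)^2}{z}\,\d z<\infty.
\end{equation}
Then, on an extension of the probability space, there is a white noise $\dot W_0$, independent of $w_0$, such that the solution of \eqref{PAM} satisfies
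\[
\lim_{t\to\infty}\varrho(u(t),w(t))=0\qquad\text{a.s.\ on }\D.
\]
In each of the following cases $\dot W_0$ can be chosen so that the stronger conclusion holds a.s.\ on $\D$:
\begin{enumerate}
\item If $\sE_g(z)=O(|\log z|^{-\chi})$ as $z\downarrow0$, where $\chi>\frac12$, and if $\beta<(8\chi-1)/6$, then $\varrho(u(t),w(t))=O(t^{-\beta})$.
\item If $\sE_g(z)=O(z^\alpha)$ as $z\downarrow0$, where $\alpha>0$, and if $\beta<\frac43\alpha|\lambda|$, then $\varrho(u(t),w(t))=O(\e^{-\beta t})$.
\item If $g(z)=\sigma z$ near zero, then $u(t)=w(t)$ for all large $t$.
\end{enumerate}
\end{theorem}

When $\lambda<0$, \eqref{LLN} shows that \eqref{IP} cannot hold off $\D$. Our coupling thus succeeds with the largest possible probability, namely $\P(\D)$. The next theorem is about that probability.

\begin{theorem}\label{th:diss}
Suppose that Assumption \ref{ass} holds.
\begin{enumerate}
\item If $\lambda<0$ and $g(z)\ne0$ for all $z>0$, then $\P(\D)>0$. If in addition
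\begin{equation}\label{infty}
\limsup_{z\to\infty}\frac{f(z)}z<\gamma\Big(\liminf_{z\to\infty}\frac{|g(z)|}z\Big),
\end{equation}
then $\P(\D)=1$.
\item If $\lambda>0$, or if $\lambda=0$ and $\sE(z)=o(1/|\log z|)$ as $z\downarrow0$, then $\P(\D)=0$.
\end{enumerate}
\end{theorem}

The third theorem shows that \eqref{Dini} and the two exponents in Theorem \ref{th:main} cannot be improved by any coupling.

\begin{theorem}\label{th:opt}
Suppose that Assumption \ref{ass} holds and $\lambda<0$. Let $u$ solve \eqref{PAM} on the same probability space as $w$, with an arbitrary joint law. Then the following hold a.s.\ on $\D$.
\begin{enumerate}
\item Suppose that $g(z)=\sigma z$ and $f(z)/z$ is monotone near zero. If \eqref{Dini} fails, then $\limsup_{t\to\infty}\varrho(u(t),w(t))=\infty$.
\item Suppose that \eqref{Dini} holds and $|g(z)/z-\sigma|\ge c|\log z|^{-\chi}$ near zero, where $c>0$. Then $\limsup_{t\to\infty}t^\beta\varrho(u(t),w(t))=\infty$ for all $\beta>(8\chi-1)/6$.
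\item Suppose that \eqref{Dini} holds and $|g(z)/z-\sigma|\ge cz^\alpha$ near zero, where $c>0$. Then $\limsup_{t\to\infty}\e^{\beta t}\varrho(u(t),w(t))=\infty$ for all $\beta>\frac43\alpha|\lambda|$.
\end{enumerate}
\end{theorem}

\begin{remark}[Examples]
If $f(z)=\mu z-z|\log z|^{-\chi}$ and $g(z)=\sigma z$ near zero, $\lambda<0$, and $\P(\D)>0$, then \eqref{IP} can be achieved on $\D$ exactly when $\chi>\frac12$. In particular, continuous differentiability of $f$ and $g$ is not enough. If instead $f$ and $g$ are $C^2$ and $g''(0)\ne0$, then the optimal exponential rate is $\frac43|\lambda|$. This is faster than the rate $|\lambda|$ at which $g(w)/w$ approaches $\sigma$.
\end{remark}

\begin{remark}[Limitations]
We do not claim that $\dot W$ and $\dot W_0$ are white noises in a common filtration. The borderline values of $\beta$ are not decided. Also, \eqref{Dini} is shown to be sharp as a condition on the modulus $\sE$; it is not claimed to be necessary for each individual pair $(f,g)$.
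\end{remark}

Our last theorem concerns the line. We make no claim that it is sharp.

\begin{theorem}\label{th:line}
Consider \eqref{SHE} and \eqref{PAM} on $(0,\infty)\times\R$ with $\dot W_0=\dot W$, where $w_0\ge0$ is nonrandom, bounded, and not a.e.\ zero. Let $f$ and $g$ be Lipschitz and as in Assumption \ref{ass}, with ${\rm L}_g>0$ and $\sup_{z>0}f(z)/z<{\rm L}_g^4/48$. Put $\ell(t)=\log t+\int_0^t\sE(\e^{-s})\,\d s$. Then
\[
\lim_{R\to\infty}\limsup_{t\to\infty}\sup_{|x|\le t}
\P\big\{|\log w(t,x)-\log u(t,x)|>R\,\ell(t)\big\}=0.
\]
\end{theorem}

\section{Some corollaries}\label{sec:cor}
Assumption \ref{ass} is in force in this section. The first corollary says that, under a mild smoothness condition, dissipation alone implies the invariance principle. It follows from Theorems \ref{th:diss}(2) and \ref{th:main}, because its hypothesis implies \eqref{Dini}.

\begin{corollary}\label{cor:diss}
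If $\sE(z)=o(1/|\log z|)$ as $z\downarrow0$ and $\P(\D)=1$, then $\lambda<0$, and there is a coupling for which \eqref{IP} holds almost surely.
\end{corollary}

The second corollary contains the main theorem of \cite{KKM}. Since $|\sigma|\ge{\rm L}_g$, its hypotheses imply both $\lambda<0$ and \eqref{infty}.

\begin{corollary}\label{cor:KKM}
If \eqref{Dini} holds, ${\rm L}_g>0$, and $\sup_{z>0}f(z)/z<\gamma({\rm L}_g)$, then the conclusions of Theorem \ref{th:main} hold with probability one.
\end{corollary}

Gu and Komorowski \cite{GK} proved that $(\log u(t,x)-\lambda t)/\sqrt t$ and $(\log\<u(t)\>-\lambda t)/\sqrt t$ converge in law to a nondegenerate centered normal variable. In the setting of either corollary, the same is therefore true of $w$. Next we consider the Fisher--KPP and Allen--Cahn equations. They show that the strict inequality in Corollary \ref{cor:KKM} cannot be relaxed.

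\begin{corollary}
Let $f(z)=\mu z-z^p$ with $p>1$, and let $g(z)=\sigma z$. If $\mu<\gamma(\sigma)$, then $\P(\D)=1$, and there is a coupling in which $u(t)=w(t)$ for all large $t$, a.s. If $\mu\ge\gamma(\sigma)$, then $\P(\D)=0$, and there is no coupling in which \eqref{IP} holds a.s.
\end{corollary}

\begin{proof}
Only the last assertion needs an argument. Lemma \ref{lem:proj} below, with $Q=-1$ and $L=0$, shows that $\{\<w(nT)\>\}_{n\ge1}$ is tight for some $T$. By the central limit theorem just quoted, $\{\<u(nT)\>\}_{n\ge1}$ is not tight when $\lambda\ge0$.
\end{proof}

Finally, if $\sE(z)=O(|\log z|^{-\chi})$ with $\chi>2/3$, then $\ell(t)=o(t^{1/3})$ in Theorem \ref{th:line}. In that case $\log w$ and $\log u$ have the same finite-dimensional limits under KPZ scaling. For $w_0\equiv1$, the field $u$ has the law of
\begin{equation}\label{scale}
\e^{\mu t}\mathcal Z(\sigma^4t/2,\sigma^2x/2),\qquad\text{where }
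\partial_t\mathcal Z=\tfrac12\partial_x^2\mathcal Z+\mathcal Z\dot W,\quad\mathcal Z(0)\equiv1.
\end{equation}
The convergence of the KPZ equation to the KPZ fixed point \cite{QS,Virag} includes the statement that $2t^{-1/3}(\log\mathcal Z(t,0)+t/24)$ converges to the Tracy--Widom GOE law. Hence we obtain the following.

\begin{corollary}
In the setting of Theorem \ref{th:line}, let $w_0\equiv1$ and $\sE(z)=O(|\log z|^{-\chi})$ for some $\chi>2/3$. Then
\[
\frac{\log w(t,0)-(\mu-\sigma^4/48)t}{(\sigma^4t/16)^{1/3}}
\]
converges in distribution to the Tracy--Widom GOE law as $t\to\infty$.
\end{corollary}

\section{A Few Preliminary Facts}\label{sec:facts}
\subsection{Linear Equations}
Let $\X$ be $\T$ or $\R$. Given predictable fields $a$ and $b$ that are bounded in absolute value by a constant $K$, put
\[
\I_{a,b}X(t,x)=\int_{(0,t)\times\X}p_{t-s}(x-y)X(s,y)\big[b(s,y)\,\d s\,\d y+a(s,y)\,W(\d s\,\d y)\big].
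\]
We study the equation
\begin{equation}\label{L}
\partial_tV=\partial_x^2V+bV+aV\dot W,\qquad V(0)=\phi,
\end{equation}
that is, $V=P_t\phi+\I_{a,b}V$. Here $\phi\ge0$ is nonrandom, not a.e.\ zero, and bounded; on $\R$ we allow exponential growth. The following facts are standard \cite{Walsh,Mueller,Shiga,MN}.
\begin{itemize}
\item \emph{Locality.} Picard iteration converges to the unique solution. If two pairs of coefficients agree up to time $t$ on an event, then so do the solutions, a.s.\ on that event.
\item \emph{Comparison.} The solution is nonnegative and is nondecreasing in $\phi$ and in $b$. Likewise, the solution of \eqref{SHE} is nondecreasing in $w_0$ and in $f$.
\item \emph{Regularity.} If $k\ge2$ and $\|X(s,y)\|_k\le M$ on $[0,T]\times\X$, then on that set
\begin{equation}\label{reg}
\|\I_{a,b}X(t,x)-\I_{a,b}X(t',x')\|_k\le C_{k,T}KM\big(|t-t'|^{1/4}+|x-x'|^{1/2}\big).
\end{equation}
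\end{itemize}
By linearity and comparison, two positive solutions $V,V'$ on $\T$ with the same coefficients and the same noise satisfy
\begin{equation}\label{contr}
\varrho(V(t),V'(t))\le\varrho(V(s),V'(s))\qquad\text{for }t\ge s.
\end{equation}
The constants in Lemmas \ref{lem:point}--\ref{lem:track} depend neither on $\phi$ nor on the particular coefficients. We may therefore apply these lemmas conditionally, after restarting \eqref{L} at a stopping time.

When $f$ is Lipschitz, $w$ solves \eqref{L} with
\begin{equation}\label{ab}
a=g(w)/w,\qquad b=f(w)/w.
\end{equation}
Whenever $w$ is under discussion, $a$ and $b$ have this meaning.

\begin{remark}[Truncation]\label{rem:trunc}
For $r>0$ and $F\in\{f,g\}$, let $F_r=F$ on $[0,r]$ and $F_r(z)=zF(r)/r$ for $z>r$. These functions are Lipschitz. The corresponding solution $w^{(r)}$ agrees with $w$ as long as either of them stays below $r$. On $\D$ the field $w$ is bounded, so that $w=w^{(r)}$ for all large integers $r$. Therefore, in proving that a pathwise property holds a.s.\ on $\D$, we may assume that $f$ is Lipschitz.
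\end{remark}

\subsection{Moment Bounds}
The negative moments in the next lemma are obtained by a variant of the stopping-time argument of Mueller \cite{Mueller} and Mueller and Nualart \cite{MN}. For related bounds see \cite{HL,GK} and \cite[\S4]{KKM}.

\begin{lemma}\label{lem:point}
Let $k\ge2$, $T\ge1$, and $H(t,x)=P_t\phi(x)$. There is a constant $C=C(k,K,T)$ such that, for all $t\in(0,T]$ and $x\in\X$,
\begin{equation}\label{pm}
\|V(t,x)/H(t,x)\|_k+\|H(t,x)/V(t,x)\|_k\le C.
\end{equation}
Suppose that $V'$ solves \eqref{L} with the same $\phi$ and with coefficients $a',b'$ that are bounded by $K$ and satisfy $|a-a'|+|b-b'|\le\varepsilon$. Then
\begin{equation}\label{diff}
\|V(t,x)-V'(t,x)\|_k\le C\varepsilon H(t,x).
\end{equation}
\end{lemma}

\begin{proof}
Completing the square, and summing over periods if $\X=\T$, we find that
\[
p_r(x-y)p_s(y-z)\le\big(\sup p_{rs/(r+s)}\big)\,p_{r+s}(x-z).
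\]
Hence the probability density $y\mapsto p_{t-s}(x-y)H(s,y)/H(t,x)$ is at most $C\omega_t(s)$, where $\omega_t(s)=s^{-1/2}+(t-s)^{-1/2}$. In particular,
\begin{equation}\label{bridge}
\int_\X p_{t-s}(x-y)^2H(s,y)^2\,\d y\le C\omega_t(s)H(t,x)^2.
\end{equation}
Put $M_X(t)=\sup_x\|X(t,x)\|_k/H(t,x)$. The inequalities of Burkholder, Minkowski, and H\"older give
\[
M_{\I_{a,b}X}(t)^2\le CK^2\int_0^t\omega_t(s)M_X(s)^2\,\d s\le CK^2\Big(\int_0^tM_X(s)^6\,\d s\Big)^{1/3},
\]
where $C=C(k,T)$. The Picard iterates thus satisfy $M_{n+1}(t)^6\le C+C\int_0^tM_n^6$, which bounds the first term in \eqref{pm}. Next,
\begin{equation}\label{decomp}
V-V'=\I_{a,b}(V-V')+\I_{a-a',b-b'}V'.
\end{equation}
So $M_{V-V'}(t)^6\le C\varepsilon^6+C\int_0^tM_{V-V'}^6$, and Gronwall's lemma gives \eqref{diff}.

It remains to bound the negative moments. By comparison we may take $b=0$, at the cost of a factor $\e^{KT}$. Fix $(t,x)$. For $s\in[0,t]$,
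\[
X_s=P_{t-s}V(s)(x)=H(t,x)+\int_{(0,s)\times\X}p_{t-r}(x-y)(aV)(r,y)\,W(\d r\,\d y)
\]
is a continuous nonnegative martingale, and $X_t=V(t,x)$. By \eqref{bridge} and the bound already proved,
\begin{equation}\label{short}
\E(X_{s\wedge t}-X_0)^2\le CX_0^2\sqrt s\qquad\text{for all }s>0.
\end{equation}
Let $\tau_j$ be the first time that $X$ equals $2^{-j}X_0$, with $\tau_j=\infty$ if there is none. Restart at $\tau_j$, and apply \eqref{short} and Doob's inequality. This gives
\[
\P(\tau_{j+1}-\tau_j\le s\mid\F_{\tau_j})\le C\sqrt s\qquad\text{on }\{\tau_j<\infty\}.
\]
Therefore $\E(\e^{-\theta(\tau_{j+1}-\tau_j)}\mid\F_{\tau_j})\le C\theta^{-1/2}$ there, for every $\theta>0$, and
\[
\P\{X_t\le2^{-j}X_0\}\le\P\{\tau_j\le T\}\le\e^{\theta T}(C\theta^{-1/2})^j.
\]
To finish, choose $\theta$ so that $C\theta^{-1/2}\le2^{-k-1}$.
\end{proof}

From here until \S\ref{sec:line} we take $\X=\T$.

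\begin{lemma}\label{lem:sup}
For $k\ge2$ and $T\ge1$ there is a constant $C=C(k,K,T)$ such that
\[
\Big\|\sup_{[0,T]\times\T}V\Big\|_k\le C\|\phi\|,\qquad
\Big\|\sup_{[1,T]\times\T}V\Big\|_k\le C\<\phi\>,\qquad
\Big\|\sup_{[1,T]\times\T}\frac1V\Big\|_k\le\frac C{\<\phi\>}.
\]
\end{lemma}

\begin{proof}
We may take $k$ large. The first bound follows from $H\le\|\phi\|$, \eqref{pm}, \eqref{reg}, and Kolmogorov's continuity theorem. For the other two, assume that $\<\phi\>=1$. Then $C^{-1}\le H\le C$ on $[\frac12,T]\times\T$, so every moment of $V$ and of $1/V$ is bounded there. Write the mild equation from time $\frac12$ and apply \eqref{reg}. For every $k$ we get
\begin{equation}\label{incr}
\|V(t,x)-V(t',x')\|_k\le C\big(|t-t'|^{1/4}+|x-x'|^{1/2}\big)\qquad\text{for }t,t'\in[1,T].
\end{equation}
By H\"older's inequality the same bound holds for $1/(V+r)$, uniformly in $r>0$. Now apply Kolmogorov's theorem and let $r\downarrow0$.
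\end{proof}

\subsection{Tracking}
The next lemma refines the tracking estimate of \cite[\S4]{KKM}.

\begin{lemma}\label{lem:track}
Let $s\ge1$, $\Delta\in(0,1]$, $\nu\in(0,\frac14)$, and $k\ge2$. Let $V$ and $V'$ solve \eqref{L} from the same profile, with coefficients that are bounded by $K$ and agree up to time $s$. Let $\bm A$ be the event that $|a-a'|+|b-b'|\le\varepsilon$ on $(s,s+\Delta]\times\T$. Then, with $C=C(k,K,\nu)$,
\[
\E\Big(\mathbf 1_{\bm A}\sup_{t\in[s,s+\Delta]}\varrho(V(t),V'(t))^k\,\Big|\,\F_{s-1}\Big)\le(C\varepsilon\Delta^\nu)^k.
\]
\end{lemma}

\begin{proof}
Replace $(a',b')$ by $(a,b)$ wherever $|a-a'|+|b-b'|>\varepsilon$. By locality, this does not change $V'$ on $\bm A$ up to time $s+\Delta$. After conditioning and scaling we may assume that $s=1$ and $\<\phi\>=1$. Both integrands in \eqref{decomp} vanish before time $1$. By Lemma \ref{lem:point}, they are $O(\varepsilon)$ in every $L^k(\Omega)$, uniformly on $[1,2]\times\T$. By \eqref{reg} and Kolmogorov's theorem, the $\nu$-H\"older norm of $V-V'$ on $[1,2]\times\T$ is $O(\varepsilon)$ in $L^{2k}(\Omega)$. Since $V(1)=V'(1)$,
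\[
\Big\|\sup_{[1,1+\Delta]\times\T}|V-V'|\Big\|_{2k}\le C\varepsilon\Delta^\nu.
\]
Now use $|\log V-\log V'|\le|V-V'|(1/V+1/V')$ and Lemma \ref{lem:sup}.
\end{proof}

For an integer $n\ge1$, let $u_n$ be the PAM that is driven by $\dot W$ and starts from $w(n)$ at time $n$. Set $u_n=w$ before time $n$, and put
\[
\delta_n=\sup_{t\in[n,n+1]}\varrho(w(t),u_n(t)).
\]

\begin{proposition}\label{pr:rate}
Under Assumption \ref{ass}, $\|t^{-1}\log w(t)-\lambda\|\to0$ a.s.\ on $\D$.
\end{proposition}

\begin{proof}
Assume that $f$ is Lipschitz. By \eqref{contr}, $\varrho(w(t),u_1(t))\le\delta_1+\dots+\delta_n$ for $t\in[n,n+1]$. Fix $\varepsilon>0$, and let $\bm A_n$ be the event that $|a-\sigma|+|b-\mu|\le\varepsilon$ on $[n,n+1]\times\T$. The variable $\delta_n\mathbf 1_{\bm A_n}$ is $\F_{n+1}$-measurable. By Lemma \ref{lem:track}, its second moment given $\F_{n-1}$ is at most $C\varepsilon^2$. The strong law for martingale differences, applied separately to even and odd indices, gives
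\[
\limsup_{n\to\infty}\frac1n\sum_{j\le n}\delta_j\mathbf 1_{\bm A_j}\le C\varepsilon\qquad\text{a.s.}
\]
On $\D$, all but finitely many of the $\bm A_j$ occur. As $\varepsilon$ is arbitrary, $\varrho(w(t),u_1(t))=o(t)$ a.s.\ on $\D$. Now apply \eqref{LLN} to $u_1$.
\end{proof}

\subsection{A Martingale}
The following function plays the role of the correctors in \cite{GK,BR}. A compactness argument is enough for our purposes.

\begin{lemma}\label{lem:Phi}
There is a nondecreasing function $\Phi:C_+\to\R$ such that $\Phi(1)=0$, $\Phi(c\phi)=\Phi(\phi)+\log c$ for all $c>0$, and
\[
\E\Phi(u^\phi(1))=\Phi(\phi)+\lambda,
\]
where $u^\phi$ denotes PAM started from $\phi\in C_+$. In particular, $\Phi$ is $1$-Lipschitz for $\varrho$, and $\log\inf\phi\le\Phi(\phi)\le\log\sup\phi$.
\end{lemma}

\begin{proof}
The functions $F_n(\phi)=\E\log\|u^\phi(n)\|$ are finite by Lemma \ref{lem:sup}. They are nondecreasing and satisfy $F_n(c\phi)=F_n(\phi)+\log c$, so they are $1$-Lipschitz. By comparison, $\log\|u^1(n)\|$ is subadditive with respect to time shifts of the noise. Kingman's theorem and \eqref{LLN} give $F_n(1)/n\to\lambda$, and hence $F_n(\phi)/n\to\lambda$ for every $\phi$. The functions
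\[
\Phi_N(\phi)=\frac1N\sum_{n=0}^{N-1}\big[F_n(\phi)-F_n(1)\big]
\]
are $1$-Lipschitz and vanish at $1$. By separability, a subsequence converges pointwise to some $\Phi$. The Markov property gives
\[
\E\Phi_N(u^\phi(1))=\Phi_N(\phi)+[F_N(\phi)-F_0(\phi)]/N.
\]
Since $\varrho(u^\phi(1),1)$ is integrable, we can pass to the limit by dominated convergence.
\end{proof}

Suppose that $f$ is Lipschitz, and define
\[
\eta_n=\Phi(u_n(n+1))-\Phi(w(n))-\lambda\qquad(n\ge1).
\]
Lemma \ref{lem:Phi}, and Lemma \ref{lem:sup} applied to $u_n$ from time $n-1$, show that
\begin{equation}\label{eta}
\E(\eta_n\mid\F_n)=0\qquad\text{and}\qquad\|\eta_n\|_k\le C(k,K).
\end{equation}

\subsection{Lowering the Noise}
A stronger noise is known to increase certain convex functionals of the solution \cite{CFG,JKM}. We obtain a comparison of this kind by conditioning on a part of the noise, as in filtering theory.

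\begin{lemma}\label{lem:proj}
Let $w_0$ be nonrandom. Suppose that $f(z)\le Qz+M$ and $|g(z)|\ge Lz-M$ for all $z\ge0$, where $L,M\ge0$ and $Q<\gamma(L)$. Then there are $\theta\in(0,1)$, $c,C>0$, and an integer $T\ge1$, all depending only on $(Q,L)$, such that
\[
\E\big(\<w(nT)\>^\theta\big)\le C\big(\e^{-cn}\|w_0\|^\theta+M^\theta\big)\qquad\text{for all }n\ge0.
\]
\end{lemma}

\begin{proof}
By comparison $w\le\bar w$, where $\bar w$ solves \eqref{SHE} with drift $Qz+M$. Let $\psi(z)=(Lz-M)_+\le|g(z)|$. Put $A=\psi(\bar w)/g(\bar w)$, with $0/0=0$, and $B=\sqrt{1-A^2}$. Take an independent white noise $\dot W'$ and define
\[
\dot W_1=A\dot W+B\dot W',\qquad\dot W_2=B\dot W-A\dot W'.
\]
By L\'evy's characterization these are independent white noises in the joint filtration. Moreover,
\[
g(\bar w)\dot W=\psi(\bar w)\dot W_1+Bg(\bar w)\dot W_2.
\]
Let $\G$ be the $\sigma$-algebra generated by $\dot W_1$. For square-integrable predictable $X$,
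\[\textstyle
\E(\int X\,\d W_2\mid\G)=0,\qquad\E(\int X\,\d W_1\mid\G)=\int\E(X\mid\G)\,\d W_1.
\]
Indeed, every element of $L^2(\G)$ is a constant plus a stochastic integral against $W_1$, so both identities follow from the It\^o isometry. Conditioning the mild equation, we find that $\hat w=\E(\bar w\mid\G)$ solves
\begin{equation}\label{proj}
\partial_t\hat w=\partial_x^2\hat w+Q\hat w+M+(L\hat w-r)\dot W_1,\qquad\hat w(0)=w_0,
\end{equation}
where $r=\E((L\bar w)\wedge M\mid\G)\in[0,M]$.

Consider the PAM with parameters $(Q,L)$ and noise $\dot W_1$ that starts from $1$ at time $nT$, and let $Y_n$ be its supremum at time $(n+1)T$. As in the proof of Lemma \ref{lem:Phi}, $T^{-1}\E\log Y_0\to Q-\gamma(L)<0$ as $T\to\infty$. Fix $T$ with $\E\log Y_0<0$, and then $\theta\in(0,1)$ with $\E Y_0^\theta=\e^{-c}<1$. By linearity and comparison,
\[
\|\hat w((n+1)T)\|\le Y_n\|\hat w(nT)\|+Y_n'.
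\]
Here $Y_n'$ is the norm at time $(n+1)T$ of the solution of \eqref{proj} that starts from zero at time $nT$. Its forcing terms are bounded by $M$, so the usual moment bounds and \eqref{reg} give $\E Y_n'\le CM$. Since $Y_n$ is independent of $\hat w(nT)$, iteration yields
\[
\E\|\hat w(nT)\|^\theta\le\e^{-cn}\|w_0\|^\theta+CM^\theta.
\]
Finally, $\E(\<\bar w(nT)\>^\theta)\le\E(\<\hat w(nT)\>^\theta)$ by the conditional Jensen inequality.
\end{proof}

\section{A Coupling for PAM}\label{sec:coupling}
A \emph{control} is a predictable field $h$ that is a.s.\ bounded on bounded time intervals. We write $\|h\|_{L^2}$ for its norm in $L^2(\R_+\times\T)$. We say that $v$ solves \eqref{SHE} \emph{with control $h$} if it solves that equation with $\dot W+h$ in place of $\dot W$. The same terminology applies to PAM, which is a special case.

\begin{lemma}\label{lem:Gir}
Let $w_0$ be nonrandom, let $v$ solve \eqref{SHE} with control $h$, and let $A$ be a measurable set of paths.
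\begin{enumerate}
\item If $\|h\|_{L^2}\le R$ a.s., then $|\P\{v\in A\}-\P\{w\in A\}|\le R/2$.
\item If $\P\{w\in A\}=0$, then $\P\{v\in A,\ \|h\|_{L^2}<\infty\}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\|h\|_{L^2}\le R$. Then $\d\P'=\exp(-\int h\,\d W-\frac12\|h\|_{L^2}^2)\,\d\P$ defines a probability measure equivalent to $\P$. By Girsanov's theorem and uniqueness, the law of $v$ under $\P'$ is the law of $w$ under $\P$. The relative entropy of $\P$ with respect to $\P'$ is at most $R^2/2$. Pinsker's inequality gives (1), and equivalence gives (2) in this case. In general, switch the control off when its accumulated $L^2$ norm reaches $R$. This does not change $v$ on $\{\|h\|_{L^2}<R\}$. Now let $R\to\infty$.
\end{proof}

We use the following observation twice. Let $U$ and $U'$ be positive solutions of the same equation \eqref{L} on $[s,s+\Delta]$, and set
\begin{equation}\label{interp}
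v=(1-\vartheta)U+\vartheta U',\qquad\vartheta(t)=(t-s)/\Delta.
\end{equation}
By the product rule, $v$ solves that equation with $b$ replaced by $b+(U'-U)/(\Delta v)$. Since $v$ lies between $U$ and $U'$, \eqref{contr} gives
\begin{equation}\label{cost}
\Big|\frac{U'-U}{\Delta v}\Big|\le\frac{\exp\{\varrho(U(s),U'(s))\}-1}{\Delta}.
\end{equation}

\begin{lemma}\label{lem:tail}
If $u$ is a PAM with a nonrandom initial profile, then its tail $\sigma$-algebra $\bigcap_T\sigma(u(t):t\ge T)$ is trivial.
\end{lemma}

\begin{proof}
Let $A$ be a tail set of paths, and let $\phi,\psi\in C_+$. Drive $u^\phi$ and $u^\psi$ by the same noise. Let $v$ interpolate from $u^\phi$ to $u^\psi$ on $[0,T]$ as in \eqref{interp}, and let $v=u^\psi$ afterwards. By \eqref{cost}, $v$ is a PAM started from $\phi$ with a control that satisfies $\|h\|_{L^2}\le C(\phi,\psi)T^{-1/2}$. Since $\P\{v\in A\}=\P\{u^\psi\in A\}$, Lemma \ref{lem:Gir}(1) gives $\P\{u^\phi\in A\}=\P\{u^\psi\in A\}$ on letting $T\to\infty$. Time shifts of $A$ are tail sets too. So by the Markov property, $\P(u\in A\mid\F_n)$ is nonrandom for each $n\ge1$. L\'evy's zero-one law completes the proof.
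\end{proof}

We also need Goldstein's theorem (\cite{Goldstein}; see also \cite[Chapter 4]{Thorisson}): \emph{If the laws of two random sequences in a Polish space agree on the tail $\sigma$-algebra, then the sequences can be coupled so that they almost surely coincide from some finite index on.}

\begin{proposition}\label{pr:coupling}
Let $v$ be a PAM with control $h$, started from $w_0$, and let $\bm B$ be an event on which $\|h\|_{L^2}<\infty$ a.s. Then, on an extension of the probability space, there is a white noise $\dot W_0$, independent of $w_0$, such that the solution of \eqref{PAM} satisfies $u(t)=v(t)$ for all large $t$, a.s.\ on $\bm B$.
\end{proposition}

\begin{proof}
We may assume that $\P(\bm B)>0$. Let $u'$ be the PAM that starts from $w_0$ and is driven by a white noise $\dot W'$ independent of everything else. For $n\ge1$, consider
\[
X_n=(w_0,v(n+\cdot)),\qquad X_n'=(w_0,u'(n+\cdot))
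\]
as elements of the Polish space $L^1(\T)\times C([0,1]\times\T)$. Let $A$ be a tail set of sequences. By Lemma \ref{lem:tail}, $\P(X'\in A\mid w_0)$ is $0$ or $1$. Apply Lemma \ref{lem:Gir}(2), conditionally on $w_0$, to $A$ or to its complement. This gives
\[
\P(X\in A,\bm B\mid w_0)=\P(X'\in A\mid w_0)\P(\bm B\mid w_0)=\P(X'\in A,\bm B\mid w_0).
\]
So the laws of $X$ and $X'$ under $\P(\cdot\mid\bm B)$ agree on the tail $\sigma$-algebra, and Goldstein's theorem couples them. Each term of either sequence records the initial profile, so the two initial profiles are equal in this coupling. By sampling from regular conditional distributions we can therefore define a pair $(u,\dot W_0)$ on $\bm B$ such that $u(t)=v(t)$ for all large $t$, and such that $(w_0,u,\dot W_0)$ and $(w_0,u',\dot W')$ have the same law under $\P(\cdot\mid\bm B)$. Off $\bm B$, set $(u,\dot W_0)=(u',\dot W')$. Then the two triples have the same law under $\P$.
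\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:Pf}
By Proposition \ref{pr:coupling}, it suffices to construct a controlled PAM that stays close to $w$ and whose control is square integrable on $\D$. Here is how the exponents arise. If $|a-\sigma|\approx\varepsilon$, then the linearization error over a time $\Delta$ is about $\varepsilon\Delta^{1/4}$. Correcting it contributes about $\varepsilon^2\Delta^{-3/2}$ per unit time to $\|h\|_{L^2}^2$. At time $t$ we can afford slightly less than $1/t$. This dictates $\Delta\approx(t\varepsilon^2)^{2/3}$, and the error is then about $t^{1/6}\varepsilon^{4/3}$.

Fix $\kappa\in(0,|\lambda|)$ and put $\varepsilon_n=\sE_g(\e^{-\kappa n})$. Let $\bm A_n$ be the event that $|a-\sigma|\le\varepsilon_n$ on $[n,n+1]\times\T$. Condition \eqref{Dini} says that $\int_0^\infty\sE(\e^{-\kappa t})^2\,\d t<\infty$, so $\sum\varepsilon_n^2<\infty$. By Proposition \ref{pr:rate}, $\|w(t)\|\le\e^{-\kappa t}$ for all large $t$, a.s.\ on $\D$. Hence, a.s.\ on $\D$,
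\begin{equation}\label{good}
\|b-\mu\|_{L^2}<\infty\qquad\text{and}\qquad\bm A_n\text{ occurs for all large }n.
\end{equation}

\subsection{The construction}
Let $m_1,m_2,\ldots$ be positive integers with $\sup_nm_{n+1}/m_n<\infty$. For each $n\ge1$, cut $[n,n+1]$ into $m_n$ equal pieces. Denote the resulting grid by $1=t_1<t_2<\cdots$, and put $t_0=0$ and $\Delta_j=t_{j+1}-t_j$. For $j\ge0$, let $U_j$ solve
\[
\left[\begin{aligned}
&\partial_tU_j=\partial_x^2U_j+bU_j+\sigma U_j\dot W&&\text{on }(t_j,\infty)\times\T,\\
&\text{subject to }U_j(t_j)=w(t_j)&&\text{on }\T.
\end{aligned}\right.
\]
If $f$ is not Lipschitz, this equation is solved by localization. Define
\[
d_0=\varrho(w(1),U_0(1)),\qquad d_j=\sup_{t\in[t_j,t_{j+1}]}\varrho(w(t),U_j(t))\quad(j\ge1).
\]
Let $v=U_0$ on $[0,1]$. For $j\ge1$, let $v$ interpolate from $U_{j-1}$ to $U_j$ on $[t_j,t_{j+1}]$ as in \eqref{interp}. The two definitions of $v(t_j)$ agree, since both equal $U_{j-1}(t_j)$. Thus $v$ is a PAM started from $w_0$, with control $h=(b-\mu)/\sigma$ on $(0,1]$ and
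\[
h=\frac1\sigma\Big(b-\mu+\frac{U_j-U_{j-1}}{\Delta_jv}\Big)\qquad\text{on }(t_j,t_{j+1}].
\]
We have $\varrho(U_{j-1}(t_j),U_j(t_j))\le d_{j-1}$. So \eqref{contr} and \eqref{cost} give
\begin{gather}
\sup_{t\in[t_j,t_{j+1}]}\varrho(v(t),w(t))\le d_{j-1}+d_j,\label{err}\\
\|h\|_{L^2}^2\le C\|b-\mu\|_{L^2}^2+C\sum_{j\ge1}\frac{(\e^{d_{j-1}}-1)^2}{\Delta_j}.\label{energy}
\end{gather}

\subsection{The estimates}
Suppose that, for some $\nu\in(0,\frac14)$,
\begin{equation}\label{budget}
\sum_{n\ge1}\varepsilon_n^2m_n^{2-2\nu}<\infty.
\end{equation}
Let $S_n=\sum_jd_j^2/\Delta_j$ and $d_n^*=\max_jd_j$, where $j$ runs over the $m_n$ indices with $t_j\in[n,n+1)$. We claim that, a.s.\ on $\D$,
\begin{equation}\label{claim}
\sum_{n\ge1}S_n<\infty,\qquad d_n^*=O\big(\varepsilon_nm_n^{-\nu}(n^2m_n)^{1/k}\big)\quad\text{for every }k\ge2.
\end{equation}
By Remark \ref{rem:trunc} we may assume that $f$ is Lipschitz. Lemma \ref{lem:track} then gives
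\[
\E(S_n;\bm A_n)\le C\varepsilon_n^2m_n^{2-2\nu},\qquad
\E\big((d_n^*)^k;\bm A_n\big)\le C\varepsilon_n^km_n^{1-k\nu}.
\]
The claim follows from \eqref{budget}, the Borel--Cantelli lemma, and \eqref{good}.

By \eqref{claim}, $d_j\to0$ a.s.\ on $\D$. Also $\Delta_{j-1}\le C\Delta_j$. Hence \eqref{energy} is finite a.s.\ on $\D$. Proposition \ref{pr:coupling} now provides a solution $u$ of \eqref{PAM} that eventually equals $v$, a.s.\ on $\D$. Consequently, \eqref{err} holds with $u$ in place of $v$ for all large $j$, a.s.\ on $\D$.

\subsection{The choice of the grid}
For the first assertion take $m_n=1$. Then \eqref{budget} holds, and \eqref{err} tends to zero. In case (3) the same choice gives $\varepsilon_n=0$, and hence $d_n^*=0$, for all large $n$.

In case (1), $\varepsilon_n=O(n^{-\chi})$. Take $m_n=\lceil n^q\rceil$ with $0<q<(4\chi-2)/3$. Then \eqref{budget} holds for $\nu$ close to $\frac14$, and $d_n^*=O(n^{-\chi-q\nu+(2+q)/k})$. As $q\uparrow(4\chi-2)/3$, $\nu\uparrow\frac14$, and $k\to\infty$, the exponent tends to $-(8\chi-1)/6$.

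In case (2), $\varepsilon_n=O(\e^{-\alpha\kappa n})$. Take $m_n=\lceil\e^{qn}\rceil$ with $0<q<4\alpha\kappa/3$. Again \eqref{budget} holds for $\nu$ close to $\frac14$, and $d_n^*=O(n^{2/k}\e^{-(\alpha\kappa+q\nu-q/k)n})$. The rate $\alpha\kappa+q\nu-q/k$ can be made arbitrarily close to $\frac43\alpha|\lambda|$.\qed

\section{Proof of Theorem \ref{th:diss}}
By conditioning, we may assume that $w_0$ is nonrandom. We write $\P_\phi$ when $w_0=\phi$.

\subsection{The stable case}
Choose $r>0$ with $\sE(r)<|\sigma|$ and $\mu+\sE(r)<\gamma(|\sigma|-\sE(r))$. Lemma \ref{lem:proj} applies to $w^{(r)}$ with $M=0$. Together with Lemma \ref{lem:sup}, it gives
\[
\sum_{n\ge0}\E\sup_{t\in[n,n+1]}\|w^{(r)}(t)\|^\theta\le C\|w_0\|^\theta.
\]
So $w^{(r)}$ dissipates a.s., and it stays below $r$ with probability at least $\frac12$ if $\|w_0\|$ is small. Thus there is $r_0>0$ such that $\P_\phi(\D)\ge\frac12$ whenever $\|\phi\|\le r_0$.

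Next, start from a constant $R>0$. Let $v$ solve \eqref{SHE} with $f(z)-Nz$ in place of $f(z)$ during the time interval $[0,1]$. Compare this drift with $(K-N)z$, where $K=\sup_{z>0}f(z)/z$. Lemma \ref{lem:sup} then gives $\E\|v(1)\|\le CR\e^{-N}$ with $C$ independent of $N$. Hence $\P\{\|v(1)\|\le r_0\}>0$ for large $N$. On the other hand, $v$ solves \eqref{SHE} with control $h=-N\mathbf 1_{[0,1]}(t)\,v/g(v)$. This control is a.s.\ bounded, because $z/g(z)$ is bounded on bounded subsets of $(0,\infty)$. By Lemma \ref{lem:Gir}(2), $\P_R\{\|w(1)\|\le r_0\}>0$. The Markov property and comparison now yield
\begin{equation}\label{irred}
\inf_{\|\phi\|\le R}\P_\phi(\D)\ge\P_R(\D)>0\qquad\text{for every }R>0.
\end{equation}

Finally, suppose that \eqref{infty} holds. Then the hypotheses of Lemma \ref{lem:proj} are satisfied for some $Q$, $L$, and $M$. By Lemma \ref{lem:sup} and comparison with the drift $Kz$,
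\[
\sup_n\E\|w(nT+1)\|^\theta\le C\sup_n\E\big(\<w(nT)\>^\theta\big)<\infty.
\]
Fatou's lemma gives $\liminf_n\|w(n)\|<\infty$ a.s. By \eqref{irred}, $\limsup_n\P(\D\mid\F_n)>0$ a.s. Since $\P(\D\mid\F_n)\to\mathbf 1_{\D}$ a.s., this proves part (1).

\subsection{The unstable and critical cases}
If $\lambda>0$, then $\P(\D)=0$ by Proposition \ref{pr:rate}. Let $\lambda=0$ and $\sE(z)=o(1/|\log z|)$. We adapt Lamperti's recurrence argument \cite{Lamperti}. By Remark \ref{rem:trunc} we may assume that $f$ is Lipschitz. Put $X_n=-\Phi(w(n))$ and $G(y)=\log(1+y^2)$.

Suppose that $\<w_0\>=\e^{-x}$. The following estimates, as $x\to\infty$, are uniform over such profiles. By Lemmas \ref{lem:sup} and \ref{lem:Phi}, every moment of $\xi_i=X_i-x$ is bounded for $i=1,2$. We have $\xi_2=\xi_1-\eta_1+\zeta$, where $|\zeta|\le\delta_1$. The probability that $w$ exceeds $\e^{-x/2}$ somewhere on $[1,2]\times\T$ is $O(\e^{-x/2})$. Apply Lemma \ref{lem:track} with $\varepsilon=\sE(\e^{-x/2})$ off that event, and with $\varepsilon=4K$ and $k=4$ on it. This gives
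\[
\|\zeta\|_2\le C\sE(\e^{-x/2})+C\e^{-x/8}=o(1/x).
\]
By \eqref{eta}, it follows that
\begin{equation}\label{two}
\E(\xi_2-\xi_1)=o(1/x),\qquad\E(\xi_2^2-\xi_1^2)=\E\eta_1^2+o(1).
\end{equation}
Let $B=W([1,2]\times\T)$, which has variance $2$. Adding a constant $c$ to the noise on $[1,2]\times\T$ multiplies $u_1(2)$ by $\e^{\sigma c}$. So the Cameron--Martin formula gives $\E(\eta_1\e^{cB-c^2})=\sigma c$. Differentiating at $c=0$, we get $\E(\eta_1B)=\sigma$, whence $\E\eta_1^2\ge\sigma^2/2$.

For $x\ge1$ and $\xi\in\R$,
\[
\big|G(x+\xi)-G(x)-G'(x)\xi-\tfrac12G''(x)\xi^2\big|\le Cx^{-3}(1+\xi^4).
\]
This is Taylor's theorem if $|\xi|\le x/2$. Otherwise it follows from $|G'|\le1$ and $|G''(x)|\le Cx^{-2}$. Since $G'(x)\sim2/x$ and $G''(x)\sim-2/x^2$, \eqref{two} gives
\[
\E[G(X_2)-G(X_1)]=-x^{-2}\big(\E\eta_1^2+o(1)\big).
\]
This is negative for all $x\ge x_0$, say.

Put $Y_n=\E(G(X_{n+1})\mid\F_n)\ge0$. By the Markov property, $\E(Y_{n+1}\mid\F_n)\le Y_n$ on $\{\<w(n)\>\le\e^{-x_0}\}$. Let $\tau_N$ be the first $n\ge N$ with $\<w(n)\>>\e^{-x_0}$. Then $\{Y_{n\wedge\tau_N}\}_{n\ge N}$ is a nonnegative supermartingale, and so it is a.s.\ bounded. But on $\D$ we have $\tau_N=\infty$ for some $N$, and $Y_n\ge G(-\log\<w(n)\>)-C\to\infty$. Hence $\P(\D)=0$.\qed

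\section{Proof of Theorem \ref{th:opt}}
In each part we exhibit a statistic that separates the law of $w$ from the law of $u$ and is insensitive to errors of the size in question. By Remark \ref{rem:trunc} we may assume that $f$ is Lipschitz. Every martingale estimate below involves only one of $u$ and $w$, so no common filtration is needed.

\subsection{The integral test}
In part (1), suppose that $f(z)/z=\mu-\sE_f(z)$ near zero. The case of the opposite sign is symmetric. Fix $\kappa>|\lambda|$ and put $c_n=\sE_f(\e^{-\kappa(n+1)})$. This sequence is nonincreasing, and $s_N=\sum_{n=1}^Nc_n^2\to\infty$ because \eqref{Dini} fails.

By Proposition \ref{pr:rate}, a.s.\ on $\D$ we have $a=\sigma$ and $b\le\mu-c_n$ on $[n,n+1]\times\T$ for all large $n$. For such $n$, locality and comparison give $w(n+1)\le\e^{-c_n}u_n(n+1)$, and therefore
\[
\Phi(w(n+1))-\Phi(w(n))-\lambda\le\eta_n-c_n.
\]
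Since $\sum c_n^2/s_n^2<\infty$, \eqref{eta} and Kronecker's lemma give $\sum_{n\le N}c_n\eta_n=o(s_N)$ a.s. The same holds for the martingale differences $\Phi(u(n+1))-\Phi(u(n))-\lambda$. Thus $Z_n=\Phi(w(n))-\Phi(u(n))$ satisfies
\[
\sum_{n=1}^Nc_n(Z_{n+1}-Z_n)\to-\infty\qquad\text{a.s.\ on }\D.
\]
Summation by parts bounds the absolute value of this sum by $2c_1\sup_n|Z_n|$. Since $|Z_n|\le\varrho(u(n),w(n))$, part (1) follows.

\subsection{The exponents}
We estimate the noise coefficient by a local quadratic variation, in the spirit of Posp\'\i\v sil and Tribe \cite{PT}. In part (2), \eqref{Dini} forces $\chi>\frac12$, and we choose
\[
J=[n,2n],\qquad m=\lceil n^q\rceil,\qquad\tfrac13(2\chi-1)<q<2(\beta-\chi).
\]
In part (3) we choose
\[
J=[n,n+1],\qquad m=\lceil\e^{qn}\rceil,\qquad\tfrac23\alpha|\lambda|<q<2(\beta-\alpha|\lambda|).
\]
The conditions on $\beta$ say exactly that such a $q$ exists.

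Tile $J\times\T$ by $N=2|J|m^3$ boxes $B=[s,s+m^{-2}]\times[y,y+m^{-1}]$. Fix $\varphi\in C_c^\infty((0,1)^2)$ with $\|\varphi\|_{L^2}=1$, and put $\varphi_B(t,x)=m^{3/2}\varphi(m^2(t-s),m(x-y))$. For $V\in\{u,w\}$ define $V_B=V/V(s,y)$ and
\[
Y_B(V)=-\iint V_B\,(\partial_t+\partial_x^2+\mu)\varphi_B,\qquad
S_B(V)=|\sigma|\,\|V_B\varphi_B\|_{L^2}.
\]
For an array $X=(X_B)$, write $[X]=(N^{-1}\sum_BX_B^2)^{1/2}$; this is a norm. The weak form of \eqref{SHE} reads
\begin{equation}\label{weak}
Y_B(w)=M_B+\iint(b-\mu)w_B\varphi_B,\qquad M_B=\int aw_B\varphi_B\,\d W.
\end{equation}
Put $A_B=\|aw_B\varphi_B\|_{L^2}$.

By Lemma \ref{lem:sup}, every moment of the ratio of the supremum of $w$ to its infimum over $[i,i+1]\times\T$ is bounded uniformly in $i\ge1$. Let $\Gamma_n$ be the largest of these ratios over the integers $i$ with $[i,i+1]\subset J$. Then $\Gamma_n=n^{o(1)}$ a.s., and $\Gamma_n^{-1}\le w_B\le\Gamma_n$ on each box $B$.

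By It\^o's formula, $M_B^2-A_B^2$ is a stochastic integral over $B$. These variables are therefore orthogonal, and their second moments are bounded. The same argument applies to $u$, for which $M_B=Y_B(u)$ and $A_B=S_B(u)$. Hence the following sequences, indexed by $n$, are tight:
\begin{equation}\label{tight}
\begin{gathered}
\sqrt N\big([M]^2-[A]^2\big),\qquad\sqrt N\big([Y(u)]^2-[S(u)]^2\big),\\
[M],\qquad[Y(u)],\qquad[S(u)],\qquad[S(w)].
\end{gathered}
\end{equation}

Let $\bm E\subset\D$ be the event on which the asserted $\limsup$ is finite, and put $r_n=\sup_{t\in J}\varrho(u(t),w(t))$. The rest of the argument holds a.s.\ on $\bm E$, for all large $n$. We have $r_n\le1$, so $|u_B-w_B|\le C\Gamma_nr_n$ on $B$. Also $\|(\partial_t+\partial_x^2+\mu)\varphi_B\|_{L^1}\le Cm^{1/2}$. Therefore
\[
[Y(u)-Y(w)]\le C\Gamma_nr_nm^{1/2},\qquad[S(u)-S(w)]\le C\Gamma_nr_n.
\]
By \eqref{weak}, the Cauchy--Schwarz inequality, and \eqref{good},
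\[
[Y(w)-M]\le\Gamma_nN^{-1/2}\|b-\mu\|_{L^2(J\times\T)}\le\Gamma_nN^{-1/2}.
\]
Now compare, in succession, the squares of $[A]$, $[M]$, $[Y(u)]$, $[S(u)]$, and $[S(w)]$. By \eqref{tight} there is a tight sequence $\{\Xi_n\}$ such that
\begin{equation}\label{upper}
\big|[A]^2-[S(w)]^2\big|\le\Xi_n\Gamma_n\big(N^{-1/2}+r_nm^{1/2}\big).
\end{equation}

On the other hand, $a^2-\sigma^2$ is continuous and nonzero on $J\times\T$, so it has constant sign there. Moreover $|a+\sigma|\ge|\sigma|$ there. Hence
\begin{equation}\label{lower}
\big|[A]^2-[S(w)]^2\big|\ge|\sigma|\,\Gamma_n^{-2}\inf_{J\times\T}|a-\sigma|.
\end{equation}
By Proposition \ref{pr:rate}, this infimum is at least $C^{-1}n^{-\chi}$ in part (2), and at least $\e^{-\alpha|\lambda|n-o(n)}$ in part (3). In the same two cases, $N^{-1/2}+r_nm^{1/2}$ is
\[
O\big(n^{-(1+3q)/2}+n^{q/2-\beta}\big)\qquad\text{and}\qquad O\big(\e^{-3qn/2}+\e^{(q/2-\beta)n}\big),
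\]
respectively. By the choice of $q$, \eqref{upper} and \eqref{lower} force $\Xi_n\to\infty$ a.s.\ on $\bm E$. Since $\{\Xi_n\}$ is tight, $\P(\bm E)=0$.\qed

\section{Proof of Theorem \ref{th:line}}\label{sec:line}
In this section $\X=\R$. The metric $\varrho$ is no longer useful, and we rely instead on the uniformity of Lemma \ref{lem:point} in the initial profile.

\begin{lemma}\label{lem:tel}
Let $V$ and $V'$ solve \eqref{L} from $w_0$, with coefficients bounded by $K$, where $a'$ and $b'$ are constants. If $|a-a'|+|b-b'|\le\varepsilon_n$ on $[n,n+1)\times\R$ for every $n\ge0$, then
\[
\E|\log V(t,x)-\log V'(t,x)|\le C(K)\sum_{0\le n<t}\varepsilon_n\qquad\text{for all }t>0,\ x\in\R.
\]
\end{lemma}

\begin{proof}
Let $V^n$ have coefficients $(a,b)$ up to time $n$ and $(a',b')$ afterwards. Then $V^0=V'$ and $V^{\lceil t\rceil}(t)=V(t)$. Fix $n<t$ and put $s=(n+1)\wedge t$. For $i\in\{n,n+1\}$, linearity gives
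\[
V^i(t,x)=\int V^i(s,y)\,\pi(\d y).
\]
Here $\pi$ is the positive measure given by the Green function, from time $s$ to $(t,x)$, of the equation with coefficients $(a',b')$; if $s=t$, then $\pi$ is the unit mass at $x$. This measure is independent of $\F_s$. Put $H=P_{s-n}V(n)$ and $Z=\int H\,\d\pi$, so that $0<Z<\infty$ a.s. Take norms conditionally on $\F_n$ and $\pi$. By \eqref{diff} and Minkowski's inequality,
\[
\|V^{n+1}(t,x)-V^n(t,x)\|_2\le C\varepsilon_nZ.
\]
By Jensen's inequality for the probability measure $H\,\d\pi/Z$, and by \eqref{pm},
\[
\Big\|\frac Z{V^i(t,x)}\Big\|_2\le\int\Big\|\frac{H(y)}{V^i(s,y)}\Big\|_2\frac{H(y)\,\pi(\d y)}Z\le C.
\]
The Cauchy--Schwarz inequality gives $\E|\log V^{n+1}(t,x)-\log V^n(t,x)|\le C\varepsilon_n$. Now sum over $n$.
\end{proof}

\begin{lemma}\label{lem:loc}
In the setting of Theorem \ref{th:line}, there are $c\in(0,1]$ and $C>0$ such that
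\[
\P\Big\{\sup_{[n,n+1]\times[j,j+1]}w>\e^{-cn}\Big\}\le C\e^{-cn}\qquad\text{for all }n\ge1,\ j\in\Z.
\]
\end{lemma}

\begin{proof}
We first show that every solution of \eqref{L} satisfies
\begin{equation}\label{box}
\E\sup_{[1,2]\times[j,j+1]}V\le CP_6\phi(j).
\end{equation}
By superposition, we may assume that $\phi$ is a probability density on some $[i,i+1]$. Put $d=|i-j|$. Since $P_t\phi\le C$ for $t\ge\frac12$, the bound \eqref{incr} holds on $[1,2]\times\R$. On the box, \eqref{pm} also gives $\|V(t,x)\|_k\le C\e^{-d^2/10}$. Take the geometric mean of the two resulting bounds on the increments, and apply Kolmogorov's theorem. The left side of \eqref{box} is then at most $C\e^{-d^2/20}\le CP_6\phi(j)$.

Let $Q=\sup_{z>0}f(z)/z$ and $L={\rm L}_g$, and let $U$ be the PAM with parameters $(Q,L)$ and $U(0)\equiv1$. The derivation of \eqref{proj} is valid on $\R$. With $M=0$ it gives $w\le\bar w$ and $\E(\bar w\mid\G)\le(\sup w_0)U$, where $U$ is driven by $\dot W_1$. For $\theta\in(0,1)$, \eqref{box} and Jensen's inequality therefore yield
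\begin{align*}
\E\sup_{[n,n+1]\times[j,j+1]}w^\theta&\le C\,\E\big[(P_6w(n-1)(j))^\theta\big]\\
&\le C\,\E\big[(P_6U(n-1)(j))^\theta\big]\le C\,\E\big[U(n+5,0)^\theta\big].
\end{align*}
The last step uses spatial stationarity and the bound $\E[(V/H)^\theta]\ge(\E[H/V])^{-\theta}\ge C^{-1}$ from \eqref{pm}, applied conditionally on $\F_{n-1}$.

Ghosal and Lin \cite[Theorem 1.1]{GL} proved that the field $\mathcal Z$ of \eqref{scale} satisfies $t^{-1}\log\E[\mathcal Z(t,0)^\theta]\to(\theta^3-\theta)/24$ for all $\theta>0$. Hence
\[
t^{-1}\log\E[U(t,0)^\theta]\to\theta\big[Q-(1-\theta^2)L^4/48\big],
\]
which is negative for small $\theta$. Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:line}]
Let $t\ge2$, $|x|\le t$, and $n_0=\lceil3c^{-1}\log t\rceil$. Recall \eqref{ab}. Let $(\tilde a,\tilde b)$ equal $(\sigma,\mu)$ at the points $(s,y)$ where $s\ge n_0$ and $w(s,y)>\e^{-c\lfloor s\rfloor}$, and let it equal $(a,b)$ elsewhere. Let $(\hat a,\hat b)$ equal $(\tilde a,\tilde b)$ for $|y|\le t^2$ and $(a,b)$ for $|y|>t^2$. Denote by $\tilde V$ and $\hat V$ the corresponding solutions of \eqref{L} started from $w_0$. By Lemma \ref{lem:tel},
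\[
\E|\log\tilde V(t,x)-\log u(t,x)|\le Cn_0+C\sum_{n_0\le n<t}\sE(\e^{-cn})\le C\ell(t).
\]
It remains to show that $w(t,x)/\tilde V(t,x)\to1$ in probability, uniformly in $|x|\le t$.

First, Lemma \ref{lem:loc} and locality show that $\hat V=w$ outside an event of probability at most $Ct^2\e^{-cn_0}\le C/t$.

Second, $P_tw_0(x)\ge\e^{-Ct}$, and Lemma \ref{lem:tel} with $a'=b'=0$ gives $\E|\log\tilde V(t,x)-\log P_tw_0(x)|\le Ct$. Hence $\P\{\tilde V(t,x)\le\exp(-t^{3/2})\}\le Ct^{-1/2}$.

Third, consider the norm $\mathcal N(X)=\sup_{s,y}\e^{-\Lambda s-|y|}\|X(s,y)\|_2$. We have $p_s\le s^{-1/2}$ and $\int p_s(y)\e^{2|y|}\,\d y\le2\e^{4s}$. So if $\Lambda=\Lambda(K)$ is large, then every operator $\I$ with coefficients bounded by $2K$ has $\mathcal N$-norm at most $\frac12$. Likewise, $\|\tilde V(s,y)\|_2+\|\hat V(s,y)\|_2\le C\e^{\Lambda s}$. The coefficients of $\hat V$ and $\tilde V$ agree for $|y|\le t^2$, so \eqref{decomp} gives
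\[
\mathcal N(\hat V-\tilde V)\le\mathcal N\big(\tilde V\mathbf 1_{\{|y|>t^2\}}\big)\le C\e^{-t^2}.
\]
In particular, $\|\hat V(t,x)-\tilde V(t,x)\|_2\le C\exp\{(\Lambda+1)t-t^2\}$. These three estimates complete the proof.
\end{proof}

\end{document}
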